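\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The 3D transient semiconductor equations with Avalanche generation:
rough coefficients, global existence and blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the van Roosbroeck system in three space dimensions with mixed boundary
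conditions, interfacial recombination and Avalanche generation. We prove local
well-posedness for arbitrary bounded measurable elliptic coefficients, without the
hypothesis of $W^{1,q}$-regularity, $q>3$, used in earlier work. For Fermi--Dirac
statistics, the solution is global if Avalanche generation acts away from the gates
and is accompanied by recombination of order larger than $5/3$, such as radiative or
Auger recombination. The exponent is sharp: at order $5/3$ we construct solutions that
blow up in finite time. For Boltzmann statistics, the solution is global without any
recombination if the mobilities are Lipschitz multiples of the permittivity. The proofs
combine Morrey estimates with a free energy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Van Roosbroeck's drift--diffusion system is the standard model for the transport of
electrons and holes in a semiconductor device. For recombination rates that depend only on
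the densities, its global theory goes back to Gajewski and Gr\"oger \cite{GG86,GG89}.
Fermi--Dirac statistics with non-smooth coefficients was treated by Gajewski and
Skrypnik \cite{GS}; see also \cite{HJP} for a three-species model without recombination.

Much less is known about \emph{Avalanche generation}, which is proportional to the modulus
of the currents. Seidman \cite{Sei} treated it in smooth geometries without mixed boundary
conditions. Weak solutions for short times were constructed by Naumann \cite{Nau} in two
dimensions and by Wu \cite{Wu} for degenerate diffusion. The reference result for
three-dimensional devices is due to Disser and Rehberg \cite[Thm.~5.1]{DR}. Meinlschmidt and
Rehberg \cite{MR} later gave a simpler proof for Boltzmann statistics. These two works
share two restrictions:
\begin{itemize}
\item The elliptic operators of the system must be isomorphisms from $W^{1,q}_D$ onto
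$W^{-1,q}_D$ for some $q>3$. This fails for general measurable coefficients \cite{Mey}, and
typically already when three materials meet along an edge \cite[Sect.~3.3]{DR}.
\item The solutions are \emph{local in time}, and it is not decided whether they can blow up.
\end{itemize}
Recently, He \cite{He} proved global existence for a related gas discharge model. It has
constant coefficients, equal linear diffusion for both species, and a source that involves
only the drift part of the current.

In this paper we remove the first restriction and, for the physical recombination laws,
largely remove the second.
\begin{itemize}
\item Local well-posedness holds for all bounded measurable elliptic coefficients, in the
geometric setting of \cite{DR}, for general statistics and for rates of quadratic growth in
field and currents (Theorem \ref{t-local}).
\item For Fermi--Dirac statistics and the same class of coefficients, the solution is global
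if recombination of order $\beta>5/3$ acts where Avalanche generation does, and this region
avoids the gates. For Boltzmann statistics no recombination is needed and gates are
unrestricted, but the mobilities must be Lipschitz multiples of the permittivity. No
smallness is assumed in either case (Theorem \ref{t-global}).
\item Unconditional global existence is false. With Fermi--Dirac statistics, smooth
coefficients and recombination of order $5/3$, Avalanche generation can drive the densities
to infinity in finite time (Theorem \ref{t-blow}).
\end{itemize}

Our method replaces the integrability of gradients by their decay on small balls, which
De Giorgi's theory provides for all coefficients. The use of Morrey spaces for non-smooth
quasilinear parabolic problems is due to Griepentrog and Recke \cite{GR}. We need a
variant of their linear theory with merely integrable sources, and we prove it below;
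compare \cite{DER,Hara} for related H\"older estimates. The free energy, the logarithmic
substitution for lower bounds and the monotonicity of the Boltzmann drift terms are tools from
\cite{GG86,GG89}. Splitting the dissipation by means of the Poisson equation is also a known
device, cf.\ \cite{GS}. The point here is that this splitting controls Avalanche generation
where one carrier dominates, while recombination controls it where both densities are large.

Section \ref{s-model} introduces the model and Section \ref{s-assu} the assumptions.
Section \ref{s-abstract} contains the functional analytic setting and the linear estimates.
The main results are stated and proved in Section \ref{s-main}, which ends with the cases
that remain open.

\section{The van Roosbroeck system}\label{s-model}

The device occupies a bounded domain $\Omega\subset\R^3$. Its boundary consists of the
contacts $D$ and the remainder $\Gamma$, and $\Pi\subset\Omega$ is an interface. The unknowns
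are the densities $u=(u_1,u_2)$ of electrons and holes and the electrostatic potential
$\varphi$. On $J=]0,T[$, $T<\infty$, they satisfy the \textbf{Poisson equation}
\begin{equation}\label{e-poisson}
-\dive(\varepsilon\nabla\varphi)=d+u_1-u_2\ \text{ in }\Omega,\qquad
\varphi=\varphi^D\ \text{ on }D,\qquad
\nu\cdot\varepsilon\nabla\varphi+\varepsilon_\Gamma\varphi=\varphi_\Gamma\ \text{ on }\Gamma,
\end{equation}
and, for $k=1,2$, the \textbf{current-continuity equations}
\begin{equation}\label{e-cont}
\begin{gathered}
\partial_tu_k-\dive j_k=r^\Omega\ \text{ in }\Omega\setminus\Pi,\qquad u_k(0)=u_{0,k},\\
u_k=u_k^D\ \text{ on }D,\qquad \nu\cdot j_k=r^\Gamma\ \text{ on }\Gamma,\qquad
[\nu\cdot j_k]=r^\Pi\ \text{ on }\Pi .
\end{gathered}
\end{equation}
Positive rates mean production. We put $\Sigma=\Gamma\cup\Pi$ and write $r^\Sigma$ for both
surface rates. The \emph{gates} are the parts of $\Gamma$ on which $\varepsilon_\Gamma$ or
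$\varphi_\Gamma$ is nonzero.

\subsection{Carrier densities and currents}

Let $z_1=1$, $z_2=-1$. The quasi Fermi levels $\Phi_k$ and the currents $j=(j_1,j_2)$ are
given by $u_k=\cF_k(\Phi_k-z_k\varphi)$ and $j_k=u_k\mu_k\nabla\Phi_k$. Prescribing $\varphi$ and
$u_k$ on $D$ is thus the same as prescribing $\varphi$ and $\Phi_k$.

\begin{assu}\label{a-stat}
The functions $\cF_k:\R\to]0,\infty[$ are of class $C^2$, and $\cF_k'>0$.
\end{assu}

On the open interval $I_k=\cF_k(\R)$ we define the positive $C^1$ function
$\eta_k=(\cF_k/\cF_k')\circ\cF_k^{-1}$. Then
\begin{equation}\label{e-current}
j_k=\mu_k\bigl(\eta_k(u_k)\nabla u_k+z_ku_k\nabla\varphi\bigr).
\end{equation}
The main examples, with $\cF_1=\cF_2=\cF$, are \emph{Boltzmann statistics} $\cF(s)=e^s$ and
\emph{Fermi--Dirac statistics}
$\cF(s)=\frac2{\sqrt\pi}\int_0^\infty\frac{\sqrt t}{1+e^{t-s}}\,dt$.
In both cases $I_k=]0,\infty[$ and
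\begin{equation}\label{e-m}
\eta(y)\asymp(1+y)^{m-1},\qquad m=1\ \text{(Boltzmann)},\qquad m=\tfrac53\ \text{(Fermi--Dirac)}.
\end{equation}
Here $\asymp$ means that the quotient lies between two positive constants. We put
$p(y)=\int_0^y\eta$. In the Fermi--Dirac case, the classical Sommerfeld expansion, which may be
differentiated termwise, shows that $s^{-3/2}\cF(s)$ is a smooth positive function of $1/s$ up
to $1/s=0$. Hence
\begin{equation}\label{e-sommer}
\eta(y)=y^{2/3}\,\Xi(y^{-2/3})\quad(y\ge1),\qquad 0<\Xi\in C^\infty([0,1]).
\end{equation}

\subsection{Recombination terms}\label{s-rec}

\emph{Avalanche generation} is given by
\begin{equation}\label{e-ava}
r_{\rm Ava}=\sum_{k=1}^2c_k\,\varkappa_k(\nabla\varphi,j_k),\qquad
\varkappa_k(E,j)=|j|\exp\Bigl(-\frac{a_k|j|}{|E\cdot j|}\Bigr),
\end{equation}
where $0\le c_k\in L^\infty(\Omega)$, $a_k>0$, and $\varkappa_k=0$ if $E\cdot j=0$.
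The density-dependent laws have the form
\begin{equation}\label{e-laws}
\hat r(u)\,(n_i^2-u_1u_2)\qquad\text{or}\qquad \hat r(u)\,u_1u_2\bigl(e^{-\Phi_1-\Phi_2}-1\bigr).
\end{equation}
Here $\hat r=(\tau_0+\tau_1u_1+\tau_2u_2)^{-1}$ for \emph{Shockley--Read--Hall} recombination,
$\hat r$ is a positive constant for \emph{radiative} recombination, and
$\hat r=C_1u_1+C_2u_2$ for \emph{Auger} recombination. Surface recombination is typically of
Shockley--Read--Hall type.

\section{Mathematical prerequisites and assumptions}\label{s-assu}

\begin{assu}\label{a-geo}
The set $D\subset\partial\Omega$ is closed, and it is empty or a $2$-set, that is,
$\mathcal H^2(D\cap B_\rho(x))\asymp\rho^2$ for $x\in D$, $\rho\le1$. Near each point of
$\overline\Gamma$ there is a bi-Lipschitz chart that maps $\Omega$ to a half cube. The interface
$\Pi$ is empty or a Lipschitz surface that is a $2$-set.
\end{assu}

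\subsection{Function spaces}

Let $\sigma$ be the surface measure on $\Sigma$, so that $\sigma(B_\rho)\le C\rho^2$. We write
$\|\cdot\|_s$ for the norm of $L^s=L^s(\Omega)$. The space $W^{1,s}_D$ is the closure in $W^{1,s}$
of the smooth functions on $\R^3$ that vanish near $D$, and $W^{-1,s}_D=(W^{1,s'}_D)^*$. We put
$V=W^{1,2}_D$. These spaces have a common extension operator to $\R^3$ that is also bounded on
$L^2$ \cite[Lemma 3.2]{ABHR}. The Sobolev and trace theorems on $\R^3$ \cite[Ch.~7]{AH} therefore
apply. In particular, for $v\in V$,
\begin{equation}\label{e-sob}
\|v\|_6+\|v\|_{L^4(\Sigma)}\le C\|v\|_V,\qquad
\|v\|_4+\|v\|_{L^{8/3}(\Sigma)}\le C\|v\|_V^{3/4}\|v\|_2^{1/4}.
\end{equation}

\subsection{Coefficients and inhomogeneous data}

\begin{assu}\label{a-data}
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item The symmetric matrices $\varepsilon,\mu_1,\mu_2$ are measurable, bounded and uniformly
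positive definite on $\Omega$. Moreover, $0\le\varepsilon_\Gamma\in L^\infty(\Gamma)$, and
$D\neq\emptyset$ or $\varepsilon_\Gamma\ne0$.
\item For some $q>3$ we have $d\in L^\infty(J;W^{-1,q}_D)$ and
$\varphi_\Gamma\in L^\infty(J;L^4(\Gamma))$. The functions $u_k^D,\varphi^D$ are restrictions of
elements of $L^\infty(J;W^{1,q}(\R^3))\cap W^{1,\infty}(J;L^{q/2}(\R^3))$, and $u_k^D$ takes
values in a compact subset of $I_k$.
\item The initial value $u_0:\overline\Omega\to I_1\times I_2$ is H\"older continuous, and
$u_0=u^D(0)$ on $D$.
\end{enumerate}
\end{assu}

Here $q$ concerns only the data, and we may assume $q\le15/4$. We call the data \emph{regular} if
$u_k^D,\varphi^D$ are restrictions of elements of $W^{1,\infty}(J;W^{1,\infty}(\R^3))$,
$d\in W^{1,\infty}(J;L^\infty)$ and $\varphi_\Gamma\in W^{1,\infty}(J;L^\infty(\Gamma))$. Let
\[
\langle\widehat P\phi,\psi\rangle=\int_\Omega\varepsilon\nabla\phi\cdot\nabla\psi
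+\int_\Gamma\varepsilon_\Gamma\phi\psi\,d\sigma,\qquad\psi\in V.
\]
By i), the restriction $P:V\to V^*$ of $\widehat P$ is coercive.

\subsection{Assumptions on the recombination terms}

We abbreviate $y=(u,\varphi)$ and $\xi=(\nabla\varphi,j_1,j_2)$.

\begin{assu}\label{a-rec}
The rates $r^\Omega(t,x,y,\xi)$ and $r^\Sigma(t,x,y)$ are measurable in $(t,x)$. For $y,y'$ in any
compact set $K\subset I_1\times I_2\times\R$, and uniformly in $(t,x)$, the functions
$r^\Omega(y,0)$ and $r^\Sigma(y)$ are bounded, $r^\Sigma$ is Lipschitz in $y$, and
\[
|r^\Omega(y,\xi)-r^\Omega(y',\xi')|\le
C_K\bigl((1+|\xi|+|\xi'|)^2|y-y'|+(1+|\xi|+|\xi'|)|\xi-\xi'|\bigr).
\]
\end{assu}

The following condition is needed only for the global theory.

\begin{assu}\label{a-ava}
Both carriers obey Boltzmann statistics, or both obey Fermi--Dirac statistics. The data are
regular. For all arguments,
\[
r^\Omega\le C(1+|u|+|j|),\qquad r^\Sigma\le C,\qquad\text{and}\qquad
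r^\Omega,r^\Sigma\ge-C_M\min(u_1,u_2)\ \text{ if }|u|\le M.
\]
\end{assu}

\begin{rem}\label{r-ex}
All laws of Subsection \ref{s-rec}, and their sums, satisfy the conditions on the rates in
Assumptions \ref{a-rec} and \ref{a-ava}. For \eqref{e-laws}, note that
$u_1u_2e^{-\Phi_1-\Phi_2}\le1$ because $\cF(s)\le e^s$. For \eqref{e-ava}, the function
$s\mapsto e^{-a_k/s}$ is bounded and Lipschitz, so that, as in \cite[Sect.~3.4]{DR},
\[
|\varkappa_k(E,j)-\varkappa_k(E',j')|\le C(1+|E|)|j-j'|+C|j'||E-E'|.
\]
Radiative and Auger recombination are bounded above by $C(1+|u|)-\kappa\min(u_1,u_2)^\beta$ with
$\kappa>0$ and $\beta=2$, $\beta=3$, respectively.
\end{rem}

\section{Abstract formulation}\label{s-abstract}

\subsection{Choice of the ambient space}

Let $S=]t_0,t_1[$ and $Q_\rho=Q_\rho(t,x)=]t-\rho^2,t[\times B_\rho(x)$. Integrals, suprema and
oscillations are taken over the part of $Q_\rho$ on which the function is defined. For vector
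fields $F$ and sources $f=f^\Omega dx\,dt+f^\Sigma d\sigma\,dt$ we put
\[
\|F\|_{\cM^\alpha}^2=\sup_{\rho\le1,\,t,x}\rho^{-3-2\alpha}\iint_{Q_\rho}|F|^2,\qquad
\|f\|_{\cN^\alpha}=\sup_{\rho\le1,\,t,x}\rho^{-3-\alpha}|f|(Q_\rho).
\]
The density $f^\Sigma$ is always assumed to be bounded. The ambient Banach space is
\[
X^\alpha(S)=\{v\in C^{\alpha/2,\alpha}(\overline S\times\overline\Omega):\ \nabla v\in\cM^\alpha\}.
\]
Bounded bulk and surface densities belong to $\cN^1$. By H\"older's inequality,
$L^\infty(S;L^q)\subset\cM^{1-3/q}$, $L^\infty(S;L^{q/2})\subset\cN^{2-6/q}$, and
\begin{equation}\label{e-prod}
\||F||G|\|_{\cN^{2\alpha}}\le\|F\|_{\cM^\alpha}\|G\|_{\cM^\alpha},\qquad
\||F|\|_{\cN^1}\le C\|F\|_{\cM^0}.
\end{equation}
If $|S|=\tau\le1$ and $\alpha<\alpha'$, then
\begin{equation}\label{e-small}
\|F\|_{\cM^\alpha}\le C\tau^{(\alpha'-\alpha)/2}\|F\|_{\cM^{\alpha'}},\qquad
\|f\|_{\cN^\alpha}\le C\tau^{(\alpha'-\alpha)/2}\|f\|_{\cN^{\alpha'}}.
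\end{equation}
For radii $\rho\le\sqrt\tau$ this is clear. For larger $\rho$, cover the relevant part of $Q_\rho$
by $C(\rho/\sqrt\tau)^3$ cylinders of radius $\sqrt\tau$.

\begin{defn}
A \emph{weak solution} on $S$ is a pair $u$ with values in a compact subset of $I_1\times I_2$ and
$u_k-u_k^D\in L^2(S;V)\cap C(\overline S;L^2)$ such that
\[
\frac d{dt}\int_\Omega u_k\psi+\int_\Omega j_k\cdot\nabla\psi
=\int_\Omega r^\Omega\psi+\int_\Sigma r^\Sigma\psi\,d\sigma\qquad(\psi\in V\cap L^\infty).
\]
Here $\varphi=\varphi[u]$ is the weak solution of \eqref{e-poisson}, and $j_k$ is given by
\eqref{e-current}. The solution is \emph{regular} if $u_k\in X^\alpha(S)$ for some $\alpha>0$.
\end{defn}

\subsection{The linear parabolic problem}

We look for $v\in L^2(S;V)\cap C(\overline S;L^2)$ with $v(t_0)=v_0$ and
\begin{equation}\label{e-lin}
\frac d{dt}\int_\Omega v\psi+\int_\Omega(\fa\nabla v+F)\cdot\nabla\psi
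=\int_\Omega f^\Omega\psi+\int_\Sigma f^\Sigma\psi\,d\sigma\qquad(\psi\in V\cap L^\infty).
\end{equation}

\begin{prop}\label{p-lin}
For each $\Lambda\ge1$ there is $\alpha_0\in]0,1[$ with the following property. Let
$0<\alpha<\alpha_0$ and $|S|\le1+T$, and let $\fa(t,x)$ be measurable and symmetric with
$\Lambda^{-1}\le\fa\le\Lambda$. If $v_0\in C^\alpha(\overline\Omega)$ vanishes on $D$,
$F\in\cM^\alpha$ and $f\in\cN^\alpha$, then \eqref{e-lin} has a unique solution, and
\[
\|v\|_{X^\alpha(S)}\le C\bigl(\|v_0\|_{C^\alpha}+\|F\|_{\cM^\alpha}+\|f\|_{\cN^\alpha}\bigr)
\]
with $C$ independent of $S$ and $\fa$.
\end{prop}

\begin{proof}
Uniqueness follows from the energy estimate for the difference of two solutions.

\emph{Step 1: the homogeneous equation.} Choose $\rho_0\le1$ so small that every ball of radius
$\rho_0$ centred in $\overline\Omega$ either misses $\overline\Gamma$ or lies well inside a chart.
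In the first case we extend functions by zero. In the second we flatten the boundary and reflect
evenly, which affects only the constants.

Let $v$ solve \eqref{e-lin} with $F=0$, $f=0$ in $Q_R$, $R\le\rho_0$. For $k\ge0$ the functions
$(\pm v-k)_+$ lie in $V$ and satisfy Caccioppoli's inequality. De Giorgi's iteration
\cite[Ch.~II]{LSU} with \eqref{e-sob}, followed by the usual interpolation from $L^2$ to $L^1$,
gives
\begin{equation}\label{e-sup}
\sup_{Q_{R/2}}(\pm v-k)_+\le CR^{-5}\iint_{Q_R}(\pm v-k)_+ .
\end{equation}
We claim that, for some $\alpha_0>0$,
\begin{equation}\label{e-osc}
\osc_{Q_\rho}v\le C(\rho/R)^{\alpha_0}\sup_{Q_R}|v|\qquad(\rho\le R),
\end{equation}
and that the same bound holds for $\sup_{Q_\rho}|v|$ if the centre lies on $D$. If $B_R$ misses
$D$, then \eqref{e-osc} is the interior De Giorgi--Nash estimate \cite[Ch.~III]{LSU} for the
extended function.

Let the centre lie on $D$ and put $B=B_{R/2}$. For a measure with
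$\mathfrak m(B_\rho)\le C\rho^2$ on all balls, one has
$\int_B|w-w_B|\,d\mathfrak m\le C\int_B|\nabla w|$, where $w_B$ is the mean of $w$ \cite{MZ}. Taking
$\mathfrak m=\mathcal H^2|_D$, we get $\int_B|w|\le CR\int_B|\nabla w|$ for all extended $w\in V$.
Let $M=\sup_{Q_R}|v|>0$, $k_i=(1-2^{-i})M$ and $A_i=Q_{R/2}\cap\{k_i<v<k_{i+1}\}$. We apply the last
inequality to $\min((v-k_i)_+,k_{i+1}-k_i)$ at each time, and then use Caccioppoli's inequality:
\[
2^{-i-1}M\,|Q_{R/2}\cap\{v>k_{i+1}\}|\le CR\iint_{A_i}|\nabla v|
\le C\,2^{-i}MR^{5/2}|A_i|^{1/2}.
\]
Squaring and summing over $i<n$ yields $|Q_{R/2}\cap\{v>k_n\}|\le Cn^{-1/2}R^5$. For a fixed large
$n$, \eqref{e-sup} now gives $v\le k_{n+1}$ in $Q_{R/4}$. The same applies to $-v$, and iteration
proves the claim for centres on $D$. For a general centre $x$, use this estimate at a nearest
point of $D$ for radii above $\dist(x,D)$, and the interior estimate for smaller radii.

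\emph{Step 2: $v_0=0$.} Let $N=\|F\|_{\cM^\alpha}+\|f\|_{\cN^\alpha}$. Assume first that $f^\Omega$
is bounded. Then Lions' theorem gives a solution, which we extend by zero to the past. Denote by
$v[E]$ the solution with both sources restricted to a set $E$.

Let $E\subset Q_\rho$. The energy estimate bounds the part of $v[E]$ generated by $F$ in
$L^\infty(L^2)$ by $CN\rho^{3/2+\alpha}$. The $L^1$-contraction property bounds the part generated by
$f$ in $L^\infty(L^1)$ by $N\rho^{3+\alpha}$. Hence
\begin{equation}\label{e-piece}
\iint_Q|v[E]|\le CN\rho^{5+\alpha}\quad\text{for every cylinder $Q$ of radius at most $\rho$.}
\end{equation}
Fix a point $Y=(t,x)$, centre the cylinders at $Y$, and put $\rho_i=2^{-i}\rho_0$. Let
$v_i=v[Q_{\rho_i}\setminus Q_{\rho_{i+1}}]$ for $i\ge0$, and let $v_{-1}$ belong to the complement of
$Q_{\rho_0}$, which we cover by finitely many cylinders. Then
$v=\sum_{i<n}v_i+v[Q_{\rho_n}]$, and $v_i$ solves the homogeneous equation in $Q_{\rho_{i+1}}$. By
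\eqref{e-sup}--\eqref{e-piece}, for $i<n$,
\[
\sup_{Q_{\rho_{n+1}}}|v_i|\le CN\rho_i^\alpha,\qquad
\osc_{Q_{\rho_{n+1}}}v_i\le CN\rho_i^\alpha(\rho_n/\rho_i)^{\alpha_0}.
\]
Average $|v|$ over $Q_{\rho_{n+1}}$ and let $n\to\infty$. This gives $|v(Y)|\le CN$ at Lebesgue
points. If the sources are restricted to a cylinder $Q$ of radius $\rho$ and $Y\in Q$, only the terms
with $\rho_{i+1}<2\rho$ contribute. The same argument therefore gives $|v[Q]|\le CN\rho^\alpha$
a.e.\ in $Q$. Since $\alpha<\alpha_0$, summing the oscillations now yields
$\osc_{Q_\rho}v\le CN\rho^\alpha$. For centres on $D$ we get $\sup_{Q_\rho}|v|\le CN\rho^\alpha$ in
the same way.

Next, let $\omega$ be a cut-off function for $Q_\rho\subset Q_{2\rho}$ and test with
$(v-c)\omega^2$. Here $c=0$ if $B_{2\rho}$ meets $D$, and otherwise $c$ is a value of $v$ in
$Q_{2\rho}$. As $|v-c|\le CN\rho^\alpha$ there,
\[
\iint_{Q_\rho}|\nabla v|^2\le C\Bigl(N^2\rho^{3+2\alpha}+\iint_{Q_{2\rho}}|F|^2
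+N\rho^\alpha|f|(Q_{2\rho})\Bigr)\le CN^2\rho^{3+2\alpha}.
\]
If $f^\Omega$ is unbounded, truncate it. This does not increase $N$, and the uniform bounds allow
us to pass to the limit.

\emph{Step 3: general $v_0$.} Extend $v_0$ to $C^\alpha(\R^3)$ and put $s=t-t_0$. Let $w(t)$ be the
mollification of $v_0$ at scale $\sqrt s$, multiplied by $\chi(\dist(\cdot,D)/\sqrt s)$. Here $\chi$
is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty]$. Then $w(t)\in V$, and
\[
|w-v_0|+s^{1/2}|\nabla w|+s|\partial_tw|\le Cs^{\alpha/2}\|v_0\|_{C^\alpha}.
\]
Thus $w\in X^\alpha$ and $\partial_tw\in\cN^\alpha$, and Step 2 applies to $v-w$.
\end{proof}

\subsection{The Poisson equation}

\begin{lem}\label{l-poisson}
There is $\gamma>0$ such that, with
$[\![\phi]\!]=\|\phi\|_\infty+\sup_{\rho\le1,\,x}\rho^{-1/2-\gamma}\|\nabla\phi\|_{L^2(B_\rho(x))}$,
\[
[\![\varphi[u]]\!]\le C(1+\|u\|_{5/3}),\qquad
[\![\varphi[u]-\varphi[w]]\!]\le C\|u-w\|_{5/3}
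\]
uniformly for a.e.\ $t\in J$.
\end{lem}

\begin{proof}
The function $\phi=\varphi-\varphi^D$ solves
\begin{equation}\label{e-ell}
P\phi=u_1-u_2+\ell,\qquad \ell=d+\varphi_\Gamma-\widehat P\varphi^D .
\end{equation}
As $q\le15/4$, both $L^{5/3}$ and $L^4(\Gamma)$ embed into $W^{-1,q}_D$. It therefore suffices to
show $[\![\phi]\!]\le C(\|g_0\|_q+\|g_1\|_q)$ for $P\phi=g_0-\dive g_1$. Since $q>3$, Stampacchia's
truncation argument with \eqref{e-sob} bounds $\|\phi\|_\infty$. The function $v=t\phi$ solves
\eqref{e-lin} on $]0,1[$ with $v_0=0$, $\fa=\varepsilon$, $F=-tg_1$, $f^\Omega=\phi+tg_0$ and
$f^\Sigma=-t\varepsilon_\Gamma\phi$. Proposition \ref{p-lin}, used on cylinders with top at $t=1$,
gives the gradient bound.
\end{proof}

In particular, $\nabla\varphi[u]\in\cM^\gamma$ if $u\in L^\infty(S;L^{5/3})$. We decrease $\gamma$ so
that also $u_k^D\in X^\gamma(J)$ and $\partial_tu_k^D\in\cN^\gamma$. The required H\"older continuity
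of $u_k^D$ follows from Assumption \ref{a-data} by interpolation.

\section{Main results}\label{s-main}

Assumptions \ref{a-stat}, \ref{a-geo}, \ref{a-data} and \ref{a-rec} are in force throughout.

\begin{thm}[Local well-posedness]\label{t-local}
There are a maximal time $T^*\in]0,T]$ and a unique $u$ with $u(0)=u_0$ that is a regular solution
of \eqref{e-poisson}--\eqref{e-cont} on $]0,T'[$ for every $T'<T^*$. For fixed $T'$ and small
$\alpha>0$, the solution in $X^\alpha(]0,T'[)^2$ depends Lipschitz continuously on admissible initial
values near $u_0$ in $C^\alpha$.
\end{thm}

We call $u$ \emph{global} if it is a regular solution on all of $J$. The densities are then bounded
and bounded away from zero, and $\varphi,\Phi_1,\Phi_2$ are bounded.

\begin{thm}[Global existence]\label{t-global}
Let Assumption \ref{a-ava} and one of the following conditions hold.
\begin{itemize}
\item \textbf{Fermi--Dirac statistics:} there are $\beta>5/3$, $\kappa>0$ and a Lipschitz function
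$\zeta:\R^3\to[0,1]$ that vanishes on the gates such that
\begin{equation}\label{e-beta}
r^\Omega\le C(1+|u|)+C\zeta^3|j|-\kappa\zeta^6\min(u_1,u_2)^\beta .
\end{equation}
\item \textbf{Boltzmann statistics:} $\mu_k=\lambda_k\varepsilon$ with positive Lipschitz functions
$\lambda_k$ on $\overline\Omega$.
\end{itemize}
Then $u$ is global, and it is the only weak solution with initial value $u_0$.
\end{thm}

By Remark \ref{r-ex}, condition \eqref{e-beta} holds for Avalanche generation with arbitrarily large
coefficients $c_k$ together with radiative or Auger recombination, provided that the $c_k$ vanish
near the gates. If there are no gates, take $\zeta=1$.

\begin{thm}[Blow-up]\label{t-blow}
Consider Fermi--Dirac statistics and let $a_1,a_2>0$. There is a device with smooth scalar
coefficients $\varepsilon,\mu_k$, with $D=\Pi=\emptyset$ and $d=\varphi_\Gamma=r^\Gamma=0$, and with
\[
r^\Omega=r_{\rm Ava}-\mathcal R(x,\min(u_1,u_2)),\qquad
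\kappa y^{5/3}\le\mathcal R(x,y)\le C(y+y^{5/3}),
\]
that has the following properties. All hypotheses of Theorem \ref{t-global} hold, except that
$\beta=5/3$ in \eqref{e-beta}. For every small $T^*>0$ there is a smooth initial value whose solution
satisfies
\[
u_k(t,x)\asymp(T^*-t)^{-3/2}\qquad(0\le t<T^*,\ x\in\Omega,\ k=1,2).
\]
\end{thm}

Thus the Fermi--Dirac part of Theorem \ref{t-global} fails for every $\beta\le5/3$.

\subsection{Proof of Theorem \ref{t-local}}

Let $K\subset I_1\times I_2$ be a compact rectangle that contains the range of $u_0$ in its interior.
Let $\Lambda$ be an ellipticity constant for the matrices $\eta_k(y_k)\mu_k$, $y\in K$. Fix
$\alpha<\min(\alpha_0,\gamma,1/2)$ with $u_0\in C^\alpha$, and put $\fa_k=\eta_k(u_{0,k})\mu_k$. For
$S=]0,\tau[$, consider the closed set
\[
\mathcal B=\{w\in X^\alpha(S)^2:\ w(0)=u_0,\ \|w\|_{X^\alpha}\le R\}.
\]
For $w,\tilde w\in\mathcal B$ we have
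\begin{equation}\label{e-close}
\|w-u_0\|_{L^\infty}\le R\tau^{\alpha/2},\qquad
\|w-\tilde w\|_{L^\infty}\le\tau^{\alpha/2}\|w-\tilde w\|_{X^\alpha}.
\end{equation}
In particular, $w$ takes values in $K$ if $\tau$ is small. Put
\[
F_k(w)=\bigl(\eta_k(w_k)-\eta_k(u_{0,k})\bigr)\mu_k\nabla w_k+z_kw_k\mu_k\nabla\varphi[w],
\]
and let $r(w)$ be the source formed from $r^\Omega$ and $r^\Sigma$ at $w$. We define $u=\mathcal Tw$ by
letting $u_k-u_k^D$ solve \eqref{e-lin} with
\[
\fa=\fa_k,\qquad F=F_k(w)+\fa_k\nabla u_k^D,\qquad f=r(w)-\partial_tu_k^D,\qquad v_0=u_{0,k}-u_k^D(0).
\]
The fixed points of $\mathcal T$ are the solutions in $\mathcal B$. We claim that, for some $\theta>0$,
\begin{equation}\label{e-contr}
\begin{aligned}
\|F_k(w)\|_{\cM^\alpha}+\|r(w)\|_{\cN^\alpha}&\le C_R\tau^\theta,\\
\|F_k(w)-F_k(\tilde w)\|_{\cM^\alpha}+\|r(w)-r(\tilde w)\|_{\cN^\alpha}
&\le C_R\tau^\theta\|w-\tilde w\|_{X^\alpha}.
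\end{aligned}
\end{equation}
For the first summand of $F_k$ this follows from \eqref{e-close}. The second summand is bounded and
Lipschitz in $\cM^\gamma$ by Lemma \ref{l-poisson}, so \eqref{e-small} applies. Moreover,
$y=(w,\varphi[w])$ is bounded and Lipschitz in $L^\infty$, and $\xi$ is bounded and Lipschitz in
$\cM^\alpha$. By Assumption \ref{a-rec} and \eqref{e-prod}, $r(w)$ is bounded and Lipschitz in
$\cN^{2\alpha}$, and \eqref{e-small} applies again. This proves \eqref{e-contr}.

Proposition \ref{p-lin} gives $\|\mathcal Tw\|_{X^\alpha}\le C_0+C_R\tau^\theta$ with $C_0$ independent
of $R$ and $\tau$. For any $R\ge C_0+1$ and small $\tau$, the set $\mathcal B$ is non-empty and
$\mathcal T$ is a contraction on it. Two regular solutions lie in the same $\mathcal B$ if $\alpha$ is
small and $R$ is large, so they agree for a short time. The argument can be restarted at any time up
to which the solution is regular. This yields uniqueness and the maximal solution.

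For initial values $\tilde u_0$ close to $u_0$ we keep the same $\fa_k$. The estimates above then give
\[
\|u-\tilde u\|_{X^\alpha}\le C\|u_0-\tilde u_0\|_{C^\alpha}+\tfrac12\|u-\tilde u\|_{X^\alpha}.
\]
The step size $\tau$ is uniform along $u$ on $[0,T']$, so finitely many steps prove the Lipschitz
dependence. \qed

\subsection{Proof of Theorem \ref{t-global}}

Under Assumption \ref{a-ava}, $r^\Omega$ is square integrable for every weak solution. Hence
$\partial_tu_k\in L^2(V^*)$ and the usual chain rule applies. All computations are made on $[0,T']$,
with constants independent of $T'<T^*$. We first prove a continuation criterion.

\begin{lem}\label{l-cont}
Let Assumption \ref{a-ava} hold. If $\sup_{t<T^*}\|u(t)\|_{5/3}<\infty$, then $u$ is global. Moreover,
every weak solution with initial value $u_0$ is regular.
\end{lem}

\begin{proof}
By Lemma \ref{l-poisson}, $[\![\varphi(t)]\!]\le C$. Let $M\ge1$ be an upper bound for $u_k$ and $u_k^D$,
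$k=1,2$, on $[0,T']$. With $m$ from \eqref{e-m}, we rescale:
\[
s=M^{m-1}t,\qquad v_k=u_k/M,\qquad \hat p(v)=M^{-m}p(Mv),\qquad \hat r=M^{-m}r .
\]
Then $\partial_sv_k-\dive\hat\jmath_k=\hat r$, where
\[
\hat\jmath_k=M^{-m}j_k=\mu_k\bigl(\nabla\hat p(v_k)+z_kM^{1-m}v_k\nabla\varphi\bigr).
\]
With constants independent of $M$, we have $0\le\hat p\le C$ on $[0,1]$, $\hat p'\asymp1$ on
$[\frac12,1]$, $\hat r^\Omega\le C(1+|\hat\jmath|)$ and $\hat r^\Sigma\le C$.

\emph{Step 1: the currents.} Put $g_k=\hat p(v_k)-\hat p(u_k^D/M)$. Test the $k$-th equation with
$g_k\omega^2$, where $\omega$ is a cut-off function for $Q_\rho\subset Q_{2\rho}$, $\rho\le1$, and add
the two identities. The terms with time derivatives are at most $C\rho^3$ by the chain rule, because
$v_k$, $\hat p$ and $\partial_s\hat p(u_k^D/M)$ are bounded. Where $g_1+g_2<0$, the original densities
are bounded by a constant that depends only on $u^D$, so $r\ge-C$ there. Consequently,
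\[
\hat r^\Omega(g_1+g_2)\le C(1+|\hat\jmath|),\qquad \hat r^\Sigma(g_1+g_2)\le C
\]
everywhere. Young's inequality gives
\[
\sum_k\iint\omega^2|\nabla\hat p(v_k)|^2\le C\rho^3+C\iint_{Q_{2\rho}}|\nabla\varphi|^2\le C\rho^3 .
\]
Hence $\|\hat\jmath\|_{\cM^0}\le C$, and $\|\hat r_+\|_{\cN^1}\le C$ by \eqref{e-prod}.

\emph{Step 2: upper bound.} Let $M$ be the maximum of $u_1$ and $u_2$ on $[0,T']\times\overline\Omega$.
We may assume that $M\ge1$ and that $u_{0,k},u_k^D\le M/2$. Let $v_k(s_*,x_*)=1$, and put
$S=]s_0,s_*[$ with $s_0=(s_*-\tau)_+$ and $\tau\le\rho_0^2$. The matrix
\[
\fa=\hat p'(\max(v_k,\tfrac12))\,\mu_k
\]
is elliptic uniformly in $M$. Let $w$ solve \eqref{e-lin} on $S$ with zero initial value,
$F=z_kM^{1-m}v_k\mu_k\nabla\varphi$ and $f=\hat r_+$. By Proposition \ref{p-lin},
$|w|\le C\tau^{\alpha/2}$. We fix $\tau$, independently of $M$, such that $|w|\le\frac1{16}$.

Let $\tilde w\ge0$ solve the homogeneous problem with initial value $(v_k(s_0)-\frac12)_+$. If $s_0=0$,
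then $\tilde w=0$. Otherwise $\|\tilde w(s)\|_1\le\|v_k(s_0)\|_1\le C/M$, and \eqref{e-sup} gives
$\tilde w(s_*)\le C\tau^{-3/2}/M$.

The function $(v_k-w-\tilde w-\frac9{16})_+$ lies in $V$ and vanishes at $s_0$. Where it is positive we
have $v_k>\frac12$, and thus $\mu_k\nabla\hat p(v_k)=\fa\nabla v_k$. Using it to test the equation for
$v_k-w-\tilde w$, we find that it vanishes identically. At $(s_*,x_*)$ this says
$1\le\frac58+C\tau^{-3/2}/M$. Hence $M\le C$.

\emph{Step 3: lower bound.} We return to the original variables. Now $\fa=\eta(u_k)\mu_k$ is uniformly
elliptic and $r\ge-Cu_k$. Put $v=-\log u_k$ and test with $-\psi/u_k$, where
$0\le\psi\in V\cap L^\infty$:
\[
\frac d{dt}\int_\Omega v\psi+\int_\Omega(\fa\nabla v-z_k\mu_k\nabla\varphi)\cdot(\nabla\psi+\psi\nabla v)
\le C\int_\Omega\psi+C\int_\Sigma\psi\,d\sigma .
\]
By Young's inequality, $v$ is a subsolution of \eqref{e-lin} with $F=-z_k\mu_k\nabla\varphi\in\cM^\gamma$,
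$f^\Omega=C(1+|\nabla\varphi|^2)$ and $f^\Sigma=C$, and $f\in\cN^\gamma$. The solution $w$ of this problem
with zero initial value is bounded by Proposition \ref{p-lin}. Let $L$ be an upper bound for
$-\log u_{0,k}$ and $-\log u_k^D$. Testing the inequality for $v-w$ with the bounded function
$(v-w-L)_+$, by means of Steklov averages, gives $v\le w+L$. Hence $u_k\ge c>0$.

\emph{Step 4: regularity.} By Step 1 with fixed $M$, we have $j\in\cM^0$ on $]0,T^*[$. Since
$|r^\Omega|\le C(1+|j|)$ and $|r^\Sigma|\le C$, we get $r\in\cN^1$. Proposition \ref{p-lin}, applied to
$u_k-u_k^D$ with $\fa=\eta(u_k)\mu_k$, shows that $u$ is regular on $]0,T^*[$. It can therefore be
continued unless $T^*=T$. Steps 1 and 4 apply to every weak solution, which proves the last assertion.
\end{proof}

It remains to bound $u$ in $L^{5/3}$. We use a free energy in which the densities are shifted by one;
compare the regularization in \cite{HJP}. Put
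\begin{gather*}
h(y)=\int_0^y\frac{\eta(s)}{1+s}\,ds,\qquad H(y)=\int_0^yh,\qquad w_k=1+u_k,\qquad W=1+u_1+u_2,\\
\Psi_k=h(u_k)+z_k\varphi,\qquad \Psi_k^D=h(u_k^D)+z_k\varphi^D,\qquad \phi=\varphi-\varphi^D,
\end{gather*}
and
\begin{align*}
\cE&=3+\sum_k\int_\Omega\bigl(H(u_k)-H(u_k^D)-h(u_k^D)(u_k-u_k^D)\bigr)+\tfrac12\langle P\phi,\phi\rangle,\\
\cD&=\sum_k\int_\Omega w_k|\nabla\Psi_k|^2 .
\end{align*}
We have $h(W)\asymp W^{2/3}$ for Fermi--Dirac statistics and $h(W)=\log(1+W)$ for Boltzmann statistics.
In both cases,
\begin{equation}\label{e-coer}
\int_\Omega Wh(W)+\|\varphi\|_{W^{1,2}}^2+\|\varphi\|_{L^4(\Gamma)}^2\le C\cE,\qquad
j_k=\mu_k(w_k\nabla\Psi_k-z_k\nabla\varphi).
\end{equation}

\begin{lem}\label{l-energy}
Let Assumption \ref{a-ava} hold. Then $\cE$ is bounded on $[0,T^*[$ for Fermi--Dirac statistics under
\eqref{e-beta}, and for Boltzmann statistics without any further condition.
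\end{lem}

\begin{proof}
In the Boltzmann case, \eqref{e-beta} holds with $\zeta=1$ and $\kappa=0$, and we use these values. Below,
$\delta>0$ is arbitrarily small, and constants may depend on it unless they multiply $\delta$.

\emph{Step 1: the energy balance.} By \eqref{e-ell} we have
$\frac d{dt}\frac12\langle P\phi,\phi\rangle=\langle\partial_t(u_1-u_2+\ell),\phi\rangle$, and $\partial_t\ell$
is bounded in $V^*$. We test the $k$-th equation with $\Psi_k-\Psi_k^D\in V$ and add. The potential
cancels in the source terms. With $g=\sum_k(h(u_k)-h(u_k^D))$, \eqref{e-coer} and Young's inequality give
\[
\dot\cE+c\cD\le C\cE+\int_\Omega r^\Omega g+\int_\Sigma r^\Sigma g\,d\sigma .
\]
Where $g\le1$, the densities are bounded, so $r^\Omega g\le C(1+|j|)$ and $r^\Sigma g\le C$. Where $g>1$, we
have $g\asymp h(W)$, and we use \eqref{e-beta} together with
\[
\zeta^3|j|h(W)\le\delta\sum_kw_k|\nabla\Psi_k|^2+C\zeta^6Wh(W)^2+C|\nabla\varphi|^2 .
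\]
The surface term is at most $C+C\|g\|_V$. This is bounded by $\delta\cD+C\cE$, because
$g=\sum_k(\Psi_k-\Psi_k^D)$. Altogether,
\begin{equation}\label{e-bal}
\dot\cE+c\cD+c\kappa\int_\Omega\zeta^6\min(u_1,u_2)^\beta h(W)\le C\cE+C\int_\Omega\zeta^6Wh(W)^2 .
\end{equation}

\emph{Step 2: splitting the dissipation.} Let $\pi=p(u_1)-p(u_2)$, let $\pi^D$ be the same expression in
$u^D$, and write $|\xi|_\varepsilon^2=\varepsilon\xi\cdot\xi$. Since $w_k\nabla h(u_k)=\nabla p(u_k)$,
\[
\sum_kw_k|\nabla\Psi_k|_\varepsilon^2=\sum_kw_k|\nabla h(u_k)|_\varepsilon^2
+(w_1+w_2)|\nabla\varphi|_\varepsilon^2+2\varepsilon\nabla\varphi\cdot\nabla\pi .
\]
The mobilities do not appear in this identity. We multiply it by $\zeta^6$, integrate, and evaluate the
last term by testing \eqref{e-poisson} with $\zeta^6(\pi-\pi^D)$. As $|\pi|\le CWh(W)$, we obtain
\begin{multline}\label{e-split}
\int_\Omega\zeta^6\Bigl(\sum_kw_k|\nabla h(u_k)|^2+W|\nabla\varphi|^2+(u_1-u_2)\pi\Bigr)\le C(\cD+\cE)\\
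+C\int_\Omega\zeta^5|\nabla\zeta||\pi||\nabla\varphi|
+C\int_\Gamma\zeta^6|\varphi_\Gamma-\varepsilon_\Gamma\varphi|(1+|\pi|)\,d\sigma .
\end{multline}
Note that $(u_1-u_2)\pi\ge0$.

\emph{Step 3: Fermi--Dirac statistics.} The boundary integral vanishes by the choice of $\zeta$, and
$|\pi|\asymp|u_1-u_2|W^{2/3}$. By Young's inequality,
\begin{align*}
\zeta^5|\pi||\nabla\varphi|&\le\delta\zeta^6W|\nabla\varphi|^2+C\zeta^4|u_1-u_2|^2W^{1/3}\\
&\le\delta\zeta^6W|\nabla\varphi|^2+\delta\zeta^6|u_1-u_2|^2W^{2/3}+CW^{5/3}.
\end{align*}
Hence \eqref{e-split} implies $\int_\Omega\zeta^6|u_1-u_2|^{8/3}\le C(\cD+\cE)$. Now
$W=1+|u_1-u_2|+2\min(u_1,u_2)$, and both $8/3$ and $\beta+2/3$ exceed $7/3$. Therefore
\[
Wh(W)^2\le CW^{7/3}\le\delta|u_1-u_2|^{8/3}+\delta\min(u_1,u_2)^\beta h(W)+C .
\]
For small $\delta$, \eqref{e-bal} becomes $\dot\cE\le C\cE$.

\emph{Step 4: Boltzmann statistics.} Let $\mathcal Y=\sum_k\|\sqrt{w_k}\|_{W^{1,2}}^2$, and note that
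$w_k|\nabla h(u_k)|^2=4|\nabla\sqrt{w_k}|^2$. By \eqref{e-sob} and \eqref{e-coer}, the boundary integral in
\eqref{e-split} is at most
\[
C\cE^{1/2}\sum_k\|\sqrt{w_k}\|_{L^{8/3}(\Gamma)}^2\le C\cE^{3/4}\mathcal Y^{3/4}\le\delta\mathcal Y+C\cE^3 .
\]
Thus $\mathcal Y\le C(\cD+\cE^3)$, and
\[
\int_\Omega W^{5/3}\le\|W\|_1^{2/3}\|W\|_3\le C\cE^{2/3}(\cD+\cE^3).
\]
We split $\Omega$ at the level $W=L=(\cE/\delta)^6$ and use $h(W)^2\le CW^{1/6}$ above this level:
\[
\int_\Omega Wh(W)^2\le C\cE\log(1+L)+CL^{-1/2}\int_\Omega W^{5/3}\le C\cE\log\cE+C\delta^3\cD .
\]
For small $\delta$, \eqref{e-bal} becomes $\dot\cE\le C\cE\log\cE$. So $\log\cE$ is bounded by Gronwall's
lemma.
\end{proof}

For Fermi--Dirac statistics we have $\|u\|_{5/3}^{5/3}\le C\cE$, so the theorem follows from Lemmas
\ref{l-cont} and \ref{l-energy}.

For Boltzmann statistics, Lemma \ref{l-energy} bounds $\|\nabla\varphi\|_2$ and $\|\varphi\|_{L^4(\Gamma)}$.
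We deduce an $L^2$ bound for the densities, in the spirit of \cite{GG86} and of the continuation criterion
in \cite{He}. Put $v_k=u_k-u_k^D$, test the $k$-th equation with $v_k/\lambda_k$, and add. By
\eqref{e-poisson}, the leading drift terms on the left-hand side equal
\begin{align*}
\frac12\int_\Omega\varepsilon\nabla\varphi\cdot\nabla(v_1^2-v_2^2)
&=\frac12\int_\Omega(d+u_1-u_2)(v_1^2-v_2^2)
+\frac12\int_\Gamma(\varphi_\Gamma-\varepsilon_\Gamma\varphi)(v_1^2-v_2^2)\,d\sigma\\
&\ge-C\|v\|_2^2-C\|v\|_{L^{8/3}(\Gamma)}^2 .
\end{align*}
Here we used $(v_1-v_2)^2(v_1+v_2)\ge-C|v|^2$, which holds because $v_k\ge-C$. Where
$\sum_kv_k/\lambda_k<0$, the densities are bounded. Hence the sources, and all terms that contain
$\nabla\lambda_k$ or derivatives of $u^D$ or the drift of $u^D$, are bounded by
\[
C\int_\Omega\Bigl((1+|v|+|\nabla\varphi|)|\nabla v|+(1+|v|)^2(1+|\nabla\varphi|)\Bigr)
+C\int_\Sigma(1+|v|)\,d\sigma .
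\]
Since $\int_\Omega|v|^2|\nabla\varphi|\le C\|v\|_4^2$, \eqref{e-sob} and Young's inequality yield
\[
\frac d{dt}\sum_k\int_\Omega\frac{v_k^2}{\lambda_k}\le C(1+\|v\|_2^2).
\]
Thus $u$ is bounded in $L^2$, and Lemma \ref{l-cont} completes the proof. \qed

\subsection{Proof of Theorem \ref{t-blow}}

We construct an almost neutral plasma in a ring. Because the ratio of the mobilities varies along the
ring, a density gradient drives a circulating current of the order $u^{5/3}$, and this current feeds
the Avalanche term.

In cylindrical coordinates $(\varrho,\vartheta,x_3)$, let $\Omega=\{1<\varrho<2,\ 0<x_3<1\}$ and
\[
\varepsilon=\varrho^2,\qquad\mu_k=\varrho^2b_k(\vartheta),\qquad b_1=\tfrac12(b+1),\qquad b_2=\tfrac12(b-1),
\]
with a smooth periodic function $b>1$. Primes denote derivatives in $\vartheta$. For functions $g$ of
$\vartheta$ alone we have $\dive(\mu_k\nabla g)=(b_kg')'$, and $\nabla g$ is tangential to $\partial\Omega$.

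\emph{Step 1: the limit profile.} Choose a smooth positive periodic function $p_0$ such that
$Z=\{p_0'=1\}$ consists of a closed arc $A$ of positive length and one further point, at which $p_0''>0$.
Then $1-p_0'$ has opposite signs on the two arcs complementary to $Z$. With $\Xi$ from \eqref{e-sommer},
define $v_0>0$ and $E$ by
\[
p_0=\tfrac35\Xi(0)v_0^{5/3},\qquad E=\frac{1-p_0'}{b\,v_0}.
\]
Choose $b$ with $b'>0$ on $Z$. By increasing $b$ on a compact part of one of the two complementary arcs,
we also achieve $\int_0^{2\pi}E=0$. The zero set of $E$ is $Z$. The functions
$J_k^0=b_k(p_0'+z_kv_0E)$ satisfy
\[
J_1^0-J_2^0=1,\qquad J_1^0+J_2^0=bp_0'+\frac{1-p_0'}b .
\]
On $Z$, this gives $2(J_2^0)'=b'+(b-1/b)p_0''>0$. Fix $K>0$ so small that
\begin{equation}\label{e-K}
Kv_0-(J_2^0)'<0\quad\text{on }Z.
\end{equation}
Let $\varepsilon_\Gamma=1$ on the part of $\partial\Omega$ that lies over a closed arc $A'$ in the interior of
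$A$, and $\varepsilon_\Gamma=0$ elsewhere. Let $\zeta(\vartheta)\in[0,1]$ be smooth with $\zeta=0$ on $A'$ and
$\zeta=1$ outside $A$.

\emph{Step 2: an exact solution of the charge balance.} Let $U(t)$ be large, with $\dot U=KU^{5/3}$, and put
$\delta=U^{-1/3}$. Let $\phi_0$ be the periodic primitive of $E$ that vanishes on $A$. We set
\[
\varphi=U^{2/3}\phi_0,\qquad u_k=Uv_k(\delta,\vartheta),\qquad v_1=v_2-\delta E'.
\]
Then $-\varphi''=u_1-u_2$, and $\varphi=0$ on the gate. Hence \eqref{e-poisson} holds. By \eqref{e-current} and
\eqref{e-sommer}, $j_k=\varrho\,U^{5/3}J_k\,e_\vartheta$, where
\[
J_k=b_k\bigl(\Theta(\delta,v_k)v_k'+z_kv_kE\bigr),\qquad\Theta(\delta,v)=v^{2/3}\,\Xi(\delta^2v^{-2/3}).
\]
We have $\partial_t(u_1-u_2)=-\frac23K\delta U^{5/3}E'$. The two expressions $\partial_tu_k-\dive j_k$
therefore coincide if
\begin{equation}\label{e-ode}
J_1-J_2+\tfrac23K\delta E=s
\end{equation}
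for a number $s=s(\delta)$.

Equation \eqref{e-ode} is a first-order ordinary differential equation for $v_2$ that depends smoothly on
$(\delta,s)$. At $\delta=0$ it reads $\Theta(0,v_2)v_2'+bEv_2=s$. It is thus non-degenerate, and for $s=1$ it
has the periodic solution $v_0$. We solve it on $[0,2\pi]$ with $v_2(0)=v_0(0)$, for $(\delta,s)$ near
$(0,1)$. At $(0,1)$, the derivative $\omega=\partial_sv_2$ satisfies
\[
(\Theta(0,v_0)\,\omega)'+bE\,\omega=1,\qquad\omega(0)=0,
\]
so $\omega(2\pi)>0$. The implicit function theorem gives a smooth function $s(\delta)$, $s(0)=1$, for which
$v_2$ is periodic. Then $v_k$ and $J_k$ are smooth in $(\delta,\vartheta)$ up to $\delta=0$, where they equal
$v_0$ and $J_k^0$. For both $k$,
\[
\partial_tu_k-\dive j_k=U^{5/3}G(\delta,\vartheta),\qquad
G=K\bigl(v_2-\tfrac\delta3\partial_\delta v_2\bigr)-J_2'.
\]

\emph{Step 3: the rates.} Take $c_1=c_2=c_0\zeta^3$ in \eqref{e-ava}, evaluate $r_{\rm Ava}$ on the functions
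just constructed, and put
\[
R(x,U)=r_{\rm Ava}-U^{5/3}G .
\]
By \eqref{e-K}, there is an open neighbourhood $Z'$ of $Z$ on which $G\le-c<0$ for small $\delta$. Outside
$Z'$ we have $\zeta=1$, and $|\nabla\varphi|\ge cU^{2/3}$. The currents are parallel to $\nabla\varphi$, and
$|J_1|+|J_2|\ge\frac12$ by \eqref{e-ode}. For large $U$, this gives $r_{\rm Ava}\ge\frac14c_0U^{5/3}$ outside
$Z'$. As $G$ is bounded, we can fix $c_0$ and $U_0$ such that
\[
R(x,U)\asymp U^{5/3}\qquad(x\in\Omega,\ U\ge U_0).
\]
By Remark \ref{r-ex}, $R$ is locally Lipschitz in $U$, uniformly in $x$.

For large $U_0$ we have $\partial_Uu_k=v_k-\frac\delta3\partial_\delta v_k\asymp1$. Hence
$U\mapsto y=\min(u_1,u_2)$ is a bi-Lipschitz map of $[U_0,\infty[$ onto an interval $[y_0(x),\infty[$,
uniformly in $x$, and $y\asymp U$. Define $\mathcal R(x,y)=R(x,U)$ for $y\ge y_0(x)$, and extend
$\mathcal R(x,\cdot)$ linearly to $[0,y_0(x)]$ with $\mathcal R(x,0)=0$. This function is locally Lipschitz in
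$y$ and satisfies the asserted bounds. Thus $r^\Omega=r_{\rm Ava}-\mathcal R$ satisfies Assumptions
\ref{a-rec} and \ref{a-ava}, and \eqref{e-beta} with $\beta=5/3$.

By construction, $(u,\varphi)$ is a smooth solution of \eqref{e-poisson}--\eqref{e-cont} as long as
$U_0\le U<\infty$. Taking $U(t)=(\frac23K(T^*-t))^{-3/2}$ with $T^*$ small proves the theorem. \qed

\subsection{Concluding remarks}

Theorem \ref{t-local} gives less regularity than \cite[Thm.~5.1]{DR}. In particular, it does not place the
solution in $W^{1,q}$ with $q>3$, which is impossible for general coefficients \cite{Mey}. For the same
reason we use pointwise rates instead of the abstract maps on $W^{1,q}$ admitted in \cite{DR}.

Three questions remain open. First, for Boltzmann statistics with unrelated measurable
$\varepsilon,\mu_1,\mu_2$, Lemma \ref{l-energy} bounds the free energy, but we cannot exclude concentration of
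the densities. Second, for Fermi--Dirac statistics we do not treat Avalanche generation at the gates,
because of the boundary integral in \eqref{e-split}. Third, the recombination rate in Theorem \ref{t-blow} is
adapted to the solution. The theorem shows that the exponent in \eqref{e-beta} is optimal, but it does not
decide whether blow-up occurs with Shockley--Read--Hall recombination alone, or with no recombination.

\end{document}
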